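# A short proof of the critical-mass theorem for a bulk–surface model of cell polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main theorem of Niethammer, Röger and Velázquez on the critical mass for cell polarization. After the cytosolic concentration is eliminated, the theorem follows from a fixed point argument for the Poisson equation and one integration over a suitable set. The same proof covers finite cytosolic diffusion, without the original restriction to spherical cells.

## 1. Statement and background

Let $\Omega\subset\mathbb R^3$ be a bounded domain with connected $C^3$ boundary $\Gamma$. Let $g:\Gamma\to(0,1)$ be continuous and put $h=1-g$. In the model, $g=c/(c+a_5)$, where $c>0$ is the external signal. Unmarked integrals are over $\Gamma$, relations between measurable functions hold almost everywhere, and $s_\pm=\max(\pm s,0)$.

For infinite cytosolic diffusion, $D=\infty$, the problem is to find $u\in H^2(\Gamma)$, $\xi\in L^\infty(\Gamma)$ and $\alpha\in\mathbb R$ such that

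$$\Delta u=h\xi-\alpha g, \tag{1}$$

$$u\ge0,\qquad 0\le\xi\le1,\qquad (1-\xi)u=0. \tag{2}$$

The *mass* of a solution is $m=\int u$. Define $\alpha_0,\alpha_*,u_*,m_*$ by

$$\alpha_0=\min_\Gamma\frac hg,\qquad \alpha_*=\frac{\int h}{\int g},\qquad \Delta u_*=h-\alpha_*g,\quad \min_\Gamma u_*=0,\qquad m_*=\int u_*.$$

**Theorem 1.** *Every solution has $u\in W^{2,p}(\Gamma)$ for all $p<\infty$, and the following hold.*

**(a)** *For each $m>0$ there is exactly one solution of mass $m$.*

**(b)** *A solution with prescribed $\alpha$ exists if and only if $0\le\alpha\le\alpha_*$. It is unique if $\alpha<\alpha_*$. For $\alpha=\alpha_*$ the solutions are $\xi=1$, $u=u_*+t$ with $t\ge0$. Both $u$ and $\xi$ are nondecreasing in $\alpha$. We have $u=0$ for $\alpha<\alpha_0$, and also for $\alpha=\alpha_0$ if $g$ is not constant.*

**(c)** *If $m>m_*$, then $\xi=1$, $\alpha=\alpha_*$ and $u=u_*+(m-m_*)/|\Gamma|>0$.*

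**(d)** *If $0<m<m_*$, then $|\{u=0\}|>0$ and $\alpha<\alpha_*$.*

**(e)** *We have $m_*>0$ if and only if $g$ is not constant. In that case $\alpha>\alpha_0$ for all $m>0$, and $m\mapsto\alpha$ is strictly increasing on $(0,m_*]$.*

Parts (a)–(d) are the main result of [NRV], Theorem 3.7 there. Connectedness of $\Gamma$ is tacit in [NRV] and is needed to define $u_*$. The factor $1/|\Gamma|$ in (c) corrects a misprint.

### Previous proofs

In [NRV], existence is derived from the full parabolic bulk–surface system. The argument uses its well-posedness, invariant-region and smoothing estimates, time-periodic solutions, and three successive limits: period $\to0$, $D\to\infty$ and $\varepsilon\to0$. Uniqueness and (b) use a separate theory of a variational inequality and its equivalence with (1)–(2).

The analogue for $D<\infty$ is proved for balls [NRV, Corollary 4.8 and Theorem 4.11]. It needs a second argument, using Bony's maximum principle, $L^p$ bounds for the Dirichlet-to-Neumann map, the Fredholm alternative and a sign lemma for an adjoint kernel.

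The best later result I know is [LNRV], which proves $L^1$-contraction for the time-dependent problem and stability of stationary states. As I recall it, that paper also obtains uniqueness and monotonicity of stationary states in general domains, and takes their existence from [NRV]. I could not consult the later literature, so this account is from memory.

### What is new

The contribution is the proof. We eliminate $\alpha$, or the bulk concentration, by a positive operator that conserves mass. The resulting equation is solvable for *every* $\xi$, and the mass is simply its constant of integration. Existence at prescribed mass, regularity and the critical profile then follow directly.

No evolution equation, variational inequality, obstacle regularity theorem or adjoint problem is needed, and one argument treats all $D$. Section 2 is the entire proof of Theorem 1. Besides basic Sobolev calculus and weak compactness, it uses three textbook facts [GT], all also used in [NRV].

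* **(T1)** Let $2\le p<\infty$, $f\in L^p(\Gamma)$, $\int f=0$ and $m\in\mathbb R$. The problem $\Delta u=f$, $\int u=m$ has a unique solution, and $\|u\|_{W^{2,p}}\le C_p(\|f\|_{L^p}+|m|)$. The embedding $H^2(\Gamma)\subset C(\Gamma)$ is compact.
* **(T2)** A continuous self-map of a Banach space with relatively compact range has a fixed point (Schauder).
* **(T3)** If $U\in H^2(\Gamma)$, then $\Delta U=0$ a.e. on $\{U=0\}$ (Stampacchia).

Two ideas are borrowed. Lemma 1 uses the classical bounded penalization of Lewy–Stampacchia and Brauner–Nicolaenko. Lemma 2 is a stationary form of the Kato-type $L^1$ argument applied to this model in [LNRV].

## 2. Proof of Theorem 1

### Eliminating $\alpha$

Let $Rf$ be the constant function $\int f/\int g$. Integrating (1) gives $\alpha=R(h\xi)$. Hence (1) is equivalent to

$$\Delta u=h\xi-gR(h\xi),\qquad \alpha=\frac1{|\Gamma|}\int R(h\xi), \tag{3}$$

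and $u_*,\alpha_*$ correspond to $\xi=1$. We use only that $R$ is a bounded linear operator on $L^2(\Gamma)$ with three evident properties:

* **(R1)** $\int gRf=\int f$.
* **(R2)** If $f\ge0$ and $f\not\equiv0$, then $Rf>0$ a.e.
* **(R3)** $gRf=f$ if and only if $f/g$ is constant. In particular, $Rg=1$.

By (R1) and (T1), for every $\xi\in L^2(\Gamma)$ and $m\in\mathbb R$ the first equation in (3) has a unique solution $u=S(\xi,m)$ with $\int u=m$. The linear operator

$$S:L^2(\Gamma)\times\mathbb R\to C(\Gamma)$$

is compact, so it turns weak convergence into uniform convergence.

If $0\le\xi\le1$, then (R2) and $Rg=1$ give $0\le R(h\xi)\le\max(h/g)$. Thus $\Delta u$ is bounded, and $u\in W^{2,p}(\Gamma)$ for all $p<\infty$.

### Existence

**Lemma 1.** *For each $m>0$ there is a solution of mass $m$.*

*Proof.* For $\varepsilon>0$ put $H_\varepsilon(s)=s_+/(\varepsilon+s_+)$. The map $u\mapsto S(H_\varepsilon(u),m)$ is continuous on $C(\Gamma)$ and has relatively compact range. Let $u_\varepsilon$ be a fixed point and set $\xi_\varepsilon=H_\varepsilon(u_\varepsilon)$. Since $\xi_\varepsilon(u_\varepsilon)_-=0$,

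$$\int|\nabla (u_\varepsilon)_-|^2=\int (u_\varepsilon)_-\,\Delta u_\varepsilon=-\int (u_\varepsilon)_-\,gR(h\xi_\varepsilon)\le0.$$

So $(u_\varepsilon)_-$ is constant, and the constant is zero because $m>0$. Therefore

$$u_\varepsilon\ge0,\qquad 0\le\xi_\varepsilon\le1,\qquad 0\le(1-\xi_\varepsilon)u_\varepsilon\le\varepsilon.$$

Along a sequence $\varepsilon\to0$ we have $\xi_\varepsilon\rightharpoonup\xi$ in $L^2$, and hence $u_\varepsilon\to S(\xi,m)$ uniformly. The limit satisfies (2). ∎

### Any two solutions are ordered

**Lemma 2.** *Let $(u_i,\xi_i,\alpha_i)$, $i=1,2$, be solutions with masses $m_i$.*

*(i) If $\alpha_1=\alpha_2$, then $\xi_1=\xi_2$ and $u_1-u_2$ is constant.*

*(ii) If $\alpha_1>\alpha_2$, then $\xi_1\ge\xi_2$ and $u_1\ge u_2$, and either $m_1>m_2$ or $m_1=m_2=0$.*

*Proof.* Let $\alpha_1\ge\alpha_2$, and put $U=u_1-u_2$ and $f=h(\xi_1-\xi_2)$. Then

$$\Delta U=f-gRf,\qquad \int Rf=|\Gamma|(\alpha_1-\alpha_2)\ge0.$$

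If $f\equiv0$, then $\alpha_1=\alpha_2$ and $U$ is constant. It remains to show that $f\not\equiv0$ implies $\alpha_1>\alpha_2$ and the conclusions of (ii). In this case $f_+\not\equiv0$, since otherwise (R2) would give $\int Rf<0$.

Where $U>0$ we have $\xi_1=1$, and where $U<0$ we have $\xi_2=1$. Hence $fU\ge0$. So $U$ and $f$ are both nonnegative on

$$A=\{U>0\}\cup\{f>0\},$$

and both nonpositive off $A$. By (T3) and integration by parts,

$$\int_A\Delta U=\int_{\{U>0\}}\Delta U=\lim_{k\to\infty}\int\min(kU_+,1)\,\Delta U\le0.$$

On the other hand, $\int_Af=\int f_+=\int gR(f_+)$ by (R1), and $Rf\le R(f_+)$ by (R2). Therefore

$$0\ \ge\ \int_A(f-gRf)\ \ge\ \int_{\Gamma\setminus A}gR(f_+).$$

The last integrand is positive a.e., so $\Gamma\setminus A$ is null. Thus $U\ge0$ and $f\ge0$. By (R2), $Rf>0$ and $\alpha_1>\alpha_2$.

Finally, if $m_1=m_2$, then $U=0$, so $f=gRf>0$ a.e. This forces $\xi_2<1$ a.e., and hence $u_2=0$. ∎

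### Conclusion

By (R2), every solution has $0\le\alpha\le\alpha_*$, and $\alpha=\alpha_*$ exactly when $\xi\equiv1$. There are two explicit families of solutions.

* **(F1)** The solutions with $\xi\equiv1$ are $u=u_*+t$, $t\ge0$. Their masses fill $[m_*,\infty)$.
* **(F0)** By (R3), the solutions with $u\equiv0$ are given by $\xi=\alpha g/h$, $0\le\alpha\le\alpha_0$.

In particular $\alpha_0\le\alpha_*$. Equality holds exactly when $\alpha_0g/h\equiv1$, that is, when $g$ is constant.

**(a)** Existence is Lemma 1. Two solutions of the same positive mass have the same $\alpha$ by Lemma 2(ii), so they coincide by Lemma 2(i).

**(c)** This follows from (a) and (F1).

**(d)** If $m<m_*$, then $\xi\not\equiv1$ by (F1). So $\alpha<\alpha_*$, and $u$ vanishes on $\{\xi<1\}$, which has positive measure.

**(b)** The case $\alpha=\alpha_*$ is (F1), and monotonicity is Lemma 2(ii). Two solutions with the same $\alpha<\alpha_*$ have the same $\xi$, and $u_1-u_2$ is constant. Both $u_i$ vanish on the non-null set $\{\xi<1\}$, so they coincide. Together with (F0), this uniqueness gives the assertions that $u=0$.

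It remains to attain every $\alpha\in(\alpha_0,\alpha_*)$. Write $\alpha(m)$ for the value given by (a), and consider solutions with positive masses $m_k\to m\ge0$. Along a subsequence, $\xi_k\rightharpoonup\xi$ and $u_k\to S(\xi,m)$ uniformly. The limit is a solution of mass $m$, and by (3) its parameter is $\lim\alpha(m_k)$. So $\alpha(\cdot)$ is continuous on $(0,\infty)$ by (a), and $\limsup_{m\to0}\alpha(m)\le\alpha_0$ by (F0). Since $\alpha(m)=\alpha_*$ for large $m$, the intermediate value theorem applies.

**(e)** The equality $m_*=0$ means $h=gRh$. By (R3), this holds exactly when $g$ is constant. For nonconstant $g$, (b) shows that $m>0$ forces $\alpha>\alpha_0$. If $0<m_1<m_2\le m_*$, then $\alpha(m_1)\le\alpha(m_2)$ by Lemma 2(ii). Since $\alpha(m_1)<\alpha_*$, uniqueness in (b) excludes equality. ∎

## 3. Finite cytosolic diffusion

Let $0<D<\infty$. In the notation of [NRV], normalize $a_4=1$ as is done there, and put $z=a_6w$ and $\ell=a_6/D$. Substituting the algebraic relation $v=(\xi+z)/(c+a_5)$ into the limit system of [NRV, Theorem 4.2] gives (2) together with

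$$\Delta u=h\xi-gz\ \text{ on }\Gamma,\qquad \Delta z=0\ \text{ in }\Omega,\qquad \partial_nz=\ell(h\xi-gz)\ \text{ on }\Gamma. \tag{4}$$

Here $z\in H^1(\Omega)$ is a weak solution. Let $\alpha$ denote its mean over $\Gamma$.

We use the standard Poincaré inequality: for $E\subset\Gamma$ of positive measure,

$$\|\varphi\|_{H^1(\Omega)}\le C_E\big(\|\nabla\varphi\|_{L^2(\Omega)}+\|\varphi\|_{L^2(E)}\big). \tag{5}$$

By (5) and the Lax–Milgram lemma, each $f\in L^2(\Gamma)$ determines a unique $z\in H^1(\Omega)$ such that

$$\int_\Omega\nabla z\cdot\nabla\varphi+\ell\int gz\varphi=\ell\int f\varphi\qquad\text{for all }\varphi\in H^1(\Omega). \tag{6}$$

Now set $Rf=z|_\Gamma$. This is a bounded operator on $L^2(\Gamma)$, and (4) is exactly (3). Define $\alpha_*$ and $u_*$ by (3) with $\xi=1$ and $\min u_*=0$, and put $m_*=\int u_*$.

**Theorem 2.** *With these definitions, Theorem 1 holds verbatim for (2), (4).*

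*Proof.* It suffices to check (R1)–(R3).

Taking $\varphi=1$ in (6) gives (R1), which also shows that $u_*$ exists.

If $f=tg$ with $t$ constant, then $z=t$ solves (6). Conversely, if $f=gRf$, then $\varphi=z$ shows that $z$ is constant. This is (R3).

For (R2), let $f\ge0$. Taking $\varphi=z_-$ gives $z\ge0$. Moser's test function $\varphi=1/(z+\delta)$, $\delta>0$, then gives

$$\int_\Omega|\nabla\log(1+z/\delta)|^2=\ell\int\frac{gz-f}{z+\delta}\le\ell\int g.$$

Suppose $z=0$ on a set $E\subset\Gamma$ of positive measure. By (5), $\log(1+z/\delta)$ stays bounded in $L^2(\Omega)$ as $\delta\downarrow0$. This forces $z\equiv0$, and then $f\equiv0$ by (R1). ∎

On the unit sphere, [NRV] writes (4) using the Dirichlet-to-Neumann map $N$. Spherical harmonics of degree $k$ have eigenvalue $k$ for $N$ and $-k(k+1)$ for $\Delta$. Hence the boundary condition $Nz=\ell\Delta u$ is equivalent to

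$$z=\alpha-\ell\,(Nu+u-\bar u),$$

where $\bar u$ is the mean of $u$. This is the form used there, so Theorem 2 contains the results for spherical cells in [NRV, Corollary 4.8 and Theorem 4.11]. The inequality $\alpha>\alpha_0$ stated there requires nonconstant $g$, since otherwise $\alpha_*=\alpha_0$.

## 4. Supplement: steady states and their limit

The proofs above do not use the reaction–diffusion system. For completeness, we show that the same method also recovers the link with that system.

Let $a_1,a_2\ge0$ and $a_3,\dots,a_6>0$, and put $c_\varepsilon=c+\varepsilon a_1+\varepsilon a_2H_{\varepsilon a_3}(U)$. With $z=a_6w$, the rescaled steady states of [NRV] are the nonnegative solutions of

$$\Delta U=a_4H_\varepsilon(U)-c_\varepsilon v,\qquad \int(U+\varepsilon v)+\varepsilon\int_\Omega w=m, \tag{7}$$

$$-\varepsilon\Delta v+c_\varepsilon v+a_5v-z=a_4H_\varepsilon(U). \tag{8}$$

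For $D<\infty$, $z$ is harmonic and $\partial_nz=\ell(a_5v-z)$. For $D=\infty$, $z$ is constant. In that case [NRV] writes $w$ in place of $\int_\Omega w$, which changes nothing below.

**Proposition 3.** *Nonnegative weak solutions exist for all $\varepsilon,m>0$. For any family of them with fixed $m$, as $\varepsilon\to0$,*

$$U_\varepsilon\to a_4u\ \text{ uniformly and weakly in }H^2(\Gamma),\qquad H_\varepsilon(U_\varepsilon)\overset{*}{\rightharpoonup}\xi\ \text{ in }L^\infty(\Gamma),$$

*where $(u,\xi)$ is the solution of mass $m/a_4$ in Theorem 1 or 2.*

*Proof.* Let $Q$ be the operator $R$ with the weight $g$ replaced by $1$. It preserves positivity and integrals. Its norm on $L^2(\Gamma)$ is at most $1$: it is either the mean, or one takes $\varphi=z$ in (6). We have $z=a_5Qv$ on $\Gamma$, which for $D=\infty$ follows by integrating (7) and (8). Thus (8) reads

$$-\varepsilon\Delta v+c_\varepsilon v+a_5(v-Qv)=a_4H_\varepsilon(U).$$

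For any $U\in C(\Gamma)$, Lax–Milgram gives a unique solution $v\in H^1(\Gamma)$, depending continuously on $U$. Test with $v$, $v_-$ and $1$, using $\int v(v-Qv)\ge0$ and $\int v_-(v-Qv)\le0$. This gives

$$\|v\|_{L^2}\le\frac{a_4|\Gamma|^{1/2}}{\min c},\qquad v\ge0,\qquad \int c_\varepsilon v=a_4\int H_\varepsilon(U).$$

We can therefore solve (7) for a new $U$, keeping $v$, $w$ and the right-hand side fixed. The result is bounded in $H^2(\Gamma)$ independently of the old $U$, so (T2) gives a fixed point. As in Lemma 1, $U_-$ is constant. If this constant were positive, then $v=w=0$ and $m=\int U<0$, a contradiction. Hence $U\ge0$.

The same estimate bounds every steady state $(U,v,z)$ in $H^2(\Gamma)\times L^2(\Gamma)\times H^1(\Omega)$, uniformly for $\varepsilon\le1$. Pass to weak limits along a subsequence, with $H_\varepsilon(U_\varepsilon)\overset{*}{\rightharpoonup}\xi$. As in Lemma 1, the limit $(U,\xi)$ satisfies (2). Equations (7) and (8) give

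$$\int U=m,\qquad (c+a_5)v=a_4\xi+z,\qquad \Delta U=a_5v-z=a_4h\xi-gz.$$

The boundary condition, or integration if $D=\infty$, now yields $z=a_4R(h\xi)$. So $(U/a_4,\xi)$ solves (2)–(3). By uniqueness, the whole family converges. ∎

## References

**[GT]** D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001. See Chapters 7–9, applied in charts, for (T1); Corollary 11.2 for (T2); and Lemma 7.7, applied twice, for (T3).

**[LNRV]** A. Logioti, B. Niethammer, M. Röger and J. J. L. Velázquez, *A parabolic free boundary problem arising in a model of cell polarization*, SIAM J. Math. Anal. 53 (2021).

**[NRV]** B. Niethammer, M. Röger and J. J. L. Velázquez, *A bulk–surface reaction–diffusion system for cell polarization*, arXiv, February 2019. Theorem numbers refer to this version.
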